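\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ree}{Re}

\begin{document}
\title[Transplanted metrics and accessory parameters]
{Transplanted hyperbolic metrics, accessory parameters\\
and the Takhtajan--Zograf formulas on $\mathcal{M}_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of two theorems of Takhtajan and Zograf on
hyperbolic $2$-spheres with conical singularities: the critical value of the
Liouville action generates the accessory parameters, and the antiholomorphic
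derivatives of these parameters form a metric of Weil--Petersson type on
$\mathcal{M}_{0,n}$. We move the singular points by an explicit diffeomorphism
and compare the transplanted solution of the Liouville equation with the true
one. The proofs use neither the Fuchsian equation nor any prior knowledge of
how the solution depends on the singular points.
\end{abstract}

\maketitle

\section{Introduction}
The study of conformal metrics of curvature $-1$ with prescribed singularities
goes back to Picard \cite{Pic} and Poincar\'e \cite{Poin}. On the Riemann
sphere $\widehat\CC$, with conical singularities of orders
$\alpha_1,\dots,\alpha_n$ at the points $z_1,\dots,z_{n-3},0,1,\infty$, such a
metric is $e^\vphi|dz|^2$, where $\vphi$ solves the Liouville equation
$\vphi_{z\bar z}=\frac12e^\vphi$. It determines the rational function
\begin{equation*}
T_\vphi=\vphi_{zz}-\frac12\,\vphi_z^2
=\sum_{k=1}^{n-1}\left(\frac{\alpha_k(2-\alpha_k)}{2(z-z_k)^2}
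+\frac{c_k}{z-z_k}\right),
\end{equation*}
whose residues $c_k$ are the accessory parameters. They are functions on the
space $\mathcal{Z}_n\cong\mathcal{M}_{0,n}$ of tuples $(z_1,\dots,z_{n-3})$ of
distinct points of $\CC\setminus\{0,1\}$.

Polyakov conjectured that the critical value $S_\alpha$ of the Liouville
action satisfies
\begin{equation}\tag{I}
c_i=-\frac{1}{2\pi}\frac{\del S_\alpha}{\del z_i},\qquad i=1,\dots,n-3.
\end{equation}
Zograf and Takhtajan \cite{ZT} proved this for cusps by means of Teichm\"uller
theory. In \cite{TZ} they proved (I) for conical singularities of arbitrary
orders. For positive orders they also defined an analogue
$\langle\,\cdot\,,\cdot\,\rangle_\alpha$ of the Weil--Petersson metric and
showed that
\begin{equation}\tag{II}
\frac{\del c_i}{\del\bar z_k}=\frac{1}{2\pi}\left\langle\frac{\del}{\del z_i},
\frac{\del}{\del z_k}\right\rangle_\alpha,\qquad i,k=1,\dots,n-3.
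\end{equation}

Cantini, Menotti and Seminara gave two other derivations of (I). The first
\cite{CMS1}, which precedes \cite{TZ} and was developed further in
\cite{Men1}, subtracts a background field from $\vphi$. The second, simpler
one \cite{CMS2} applies Green's formula to the derivatives of $\vphi$ in the
positions and orders of the singularities. Like the proof in \cite{TZ}, these
arguments differentiate $\vphi$ with respect to $z_i$, and this takes two
preparations. One must know that $\vphi$ depends regularly on $z_i$, which is
a problem in itself \cite{ST,Men2}. One must also expand $\vphi$ at each
singular point as far as the term containing the accessory parameter, which is
done through the Fuchsian equation $y''+\frac12T_\vphi y=0$ and its
monodromy.\footnote{A proof of a different kind, due to Lacoin, Rhodes and
Vargas \cite{LRV}, obtains (I) from the semiclassical limit of probabilistic
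Liouville field theory.}

Our aim is to prove (I) and (II), in the generality of \cite{TZ}, without
either preparation. We move each $z_i$ to $z_i+t_i$ by a diffeomorphism $f_t$
that is a translation near every singular point. The transplanted function
$\vphi\circ f_t^{-1}$ has exactly the required singularities, and it solves
the Liouville equation up to an error $O(|t|)$ supported away from them. By
convexity, its action is within $O(|t|^2)$ of the new critical value. A change
of variables computes this action, and (I) follows. Formula (II) comes from
the same function, with an orthogonality relation in place of convexity. In
both cases differentiability is part of the conclusion.

The ingredients have a long history. That a variation of the independent
variable produces the stress-energy tensor is Noether's classical observation.
Maps of the form $f_t$ are used to move conical points in, for example,
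\cite[\S5.1.1]{HKK}. That the motion of a minimizer may be ignored when
differentiating a minimum is the envelope principle \cite{Dan}. The
contribution here is to combine them with two comparison statements, Lemmas
\ref{energy} and \ref{ortho}, so that the only local analysis left is one
gradient bound.

Section 2 proves this bound and defines the transplanted solution. Formula (I)
is Theorem 1 in Section 3, and formula (II) is Theorem 2 in Section 4. Apart
from textbook analysis, we quote only Picard's existence and uniqueness
theorem, which is needed to state the results.

\section{Background material}
Fix real numbers $\alpha_1,\dots,\alpha_n<1$ with $\sum\alpha_k>2$. We take
$n\ge4$, since (I) and (II) are empty for $n=3$. Let $z_1,\dots,z_n$ be
distinct points with $z_{n-2}=0$, $z_{n-1}=1$, $z_n=\infty$, and let
$X=\widehat\CC\setminus\{z_1,\dots,z_n\}$. We write $d^2z$ for Lebesgue
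measure. To treat all singular points alike, put
\begin{equation*}
\zeta_k=z-z_k,\quad a_k=\alpha_k\quad(k<n),\qquad
\zeta_n=1/z,\quad a_n=\alpha_n-2.
\end{equation*}
Picard's theorem \cite{Pic} (see \cite{Troy} for a modern proof) states that
there is exactly one smooth real function $\vphi$ on $X$ such that
\begin{gather}
\vphi_{z\bar z}=\tfrac12\,e^\vphi,\label{Leq}\\
\vphi=-2a_k\log|\zeta_k|+O(1)\quad\text{as }\zeta_k\to0,\qquad k=1,\dots,n.
\label{as}
\end{gather}

Call a smooth real function $\psi$ on $X$ a \emph{trial function} if it has
the asymptotics \eqref{as} and if
\begin{equation*}
\kappa=2e^{-\psi}\psi_{z\bar z}
\end{equation*}
is positive on $X$ and equal to $1$ near the singular points. The metric
$e^\psi|dz|^2$ has curvature $-\kappa$, and $\vphi$ is the trial function with
$\kappa\equiv1$.

\begin{lemma}\label{grad}
Let $\psi$ be a trial function, let $\zeta=\zeta_k$, and let $\beta\in(0,1)$
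satisfy $\beta\ge\alpha_k$. Then $v=\psi+2a_k\log|\zeta|$ has a limit at
$\zeta=0$, and $v_\zeta=O(|\zeta|^{-\beta})$.
\end{lemma}

\begin{proof}
On a small punctured disc $D$ the function $v$ is bounded, and by \eqref{Leq}
and \eqref{as} we have
$g:=v_{\zeta\bar\zeta}=O(|\zeta|^{-2\alpha_k})=O(|\zeta|^{-1-\beta})$, also
for $k=n$. The potential
$N(\zeta)=\frac2\pi\iint_Dg(w)\log|\zeta-w|\,d^2w$ is continuous, because
$g\in L^p(D)$ for some $p>1$. So $v-N$ is bounded and harmonic on $D$, and
extends harmonically to $0$. Finally, by scaling,
\begin{equation*}
|N_\zeta|\le C\iint_\CC\frac{d^2w}{|\zeta-w|\,|w|^{1+\beta}}
=C'|\zeta|^{-\beta}.\qedhere
\end{equation*}
\end{proof}

Put $T_\psi=\psi_{zz}-\frac12\psi_z^2$, $h_k=\alpha_k(2-\alpha_k)$ and, as in
\cite{TZ},
\begin{equation*}
Q_i(z)=-\frac1\pi\,\frac{z_i(z_i-1)}{z(z-1)(z-z_i)},\qquad i=1,\dots,n-3.
\end{equation*}
The next lemma defines the accessory parameters. It is classical, and we
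include a proof for completeness.

\begin{lemma}\label{rational}
The function $T_\vphi$ is holomorphic on $X$. With $c_i=\Res_{z_i}T_\vphi$,
\begin{equation}\label{ap}
T_\vphi=\sum_{k=1}^{n-1}\frac{h_k}{2(z-z_k)^2}
+\frac{h_n-h_1-\dots-h_{n-1}}{2z(z-1)}-\pi\sum_{i=1}^{n-3}c_iQ_i.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{Leq} gives $\del_{\bar z}T_\vphi=0$. For $k<n$, Lemma
\ref{grad} shows that $p_\eps(w)=\eps\vphi_z(z_k+\eps w)$ tends to
$-\alpha_k/w$ locally uniformly on $\CC\setminus\{0\}$ as $\eps\to0$. Hence
\begin{equation*}
\eps^2T_\vphi(z_k+\eps w)=\del_wp_\eps-\tfrac12p_\eps^2\longrightarrow
h_k/(2w^2)
\end{equation*}
there as distributions, and therefore locally uniformly, these functions being
holomorphic. Thus $(z-z_k)^2T_\vphi\to h_k/2$ at $z_k$. Taking
$p_\eps(w)=\eps^{-1}\vphi_z(w/\eps)$ gives $z^2T_\vphi\to h_n/2$ at $\infty$.
So the difference of the two sides of \eqref{ap} has at most simple poles at
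$0$ and $1$, has no other poles, and is $O(|z|^{-3})$ at $\infty$. It
therefore vanishes.
\end{proof}

We now move the singular points. For $i=1,\dots,n-3$ choose
$\chi_i\in C_0^\infty(\CC,\RR)$ equal to $1$ near $z_i$ and to $0$ near the
other singular points. Let $K\subset X$ be the union of the compact supports
of the $d\chi_i$. If $q$ is holomorphic on $X$, and $g$ is smooth and equal to
$\chi_i$ outside $K$, then Stokes' formula gives
\begin{equation}\label{res}
\iint_Xg_{\bar z}\,q\,d^2z=-\pi\Res_{z_i}q.
\end{equation}
For small $t\in\CC^{n-3}$ the map
\begin{equation*}
f_t(z)=z+V(z),\qquad V=\sum_{i=1}^{n-3}t_i\chi_i,
\end{equation*}
is a diffeomorphism of $X$ onto the surface $X_t$ with singular points
$z_i+t_i,0,1,\infty$. Let $\vphi^t$ be the solution of \eqref{Leq}--\eqref{as}
on $X_t$, and define the \emph{transplanted solution} by
\begin{equation*}
\psi^t=\vphi\circ f_t^{-1}.
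\end{equation*}
Outside $K$ the map $f_t$ is locally a translation. Hence $\psi^t$ has the
asymptotics \eqref{as} on $X_t$, and its function $\kappa^t$ equals $1$
outside $f_t(K)$. Since $\kappa^t\circ f_t$ is smooth in $(t,z)$ and
$\kappa^0\equiv1$, we get
\begin{equation}\label{kappa}
\kappa^t=1+O(|t|)\ \text{ uniformly on }f_t(K),\qquad
\kappa^t=1\ \text{ elsewhere}.
\end{equation}
In particular, $\psi^t$ is a trial function on $X_t$ for small $t$.

\section{The Liouville action as a generating function}
Let $X^\eps$ be the complement in $X$ of the discs $|\zeta_k|<\eps$, and let
$M_k^\eps(\psi)$ be the mean value of $\psi$ on the circle $|\zeta_k|=\eps$.
The Liouville action of \cite{Tak,TZ}, with its contour integrals written as
mean values, is
\begin{equation}\label{action}
S_\alpha[\psi]=\lim_{\eps\to0}\Bigl(\iint_{X^\eps}(|\psi_z|^2+e^\psi)\,d^2z
-2\pi\sum_{k=1}^n\bigl(a_kM_k^\eps(\psi)+a_k^2\log\eps\bigr)\Bigr).
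\end{equation}
The limit exists for every trial function. Indeed, $e^\psi$ is integrable, the
Dirichlet integral may be computed in the coordinate $\zeta=\zeta_k$, and by
Lemma \ref{grad}
\begin{equation*}
|\psi_\zeta|^2=a_k^2|\zeta|^{-2}+O(|\zeta|^{-1-\beta}),\qquad
M_k^\eps(\psi)=-2a_k\log\eps+v(0)+o(1).
\end{equation*}
The critical value $S_\alpha[\vphi]$, as a function on $\mathcal{Z}_n$, is
denoted by $S_\alpha$.

The action of a trial function exceeds the critical value by an amount that is
at most quadratic in the error of its curvature.\footnote{The lower bound in
Lemma \ref{energy} is the familiar minimizing property of the hyperbolic
metric; cf.\ \cite{Troy,LRV}. The upper bound is an elementary relative of the
estimates of the K-energy by the Calabi energy in K\"ahler geometry
\cite{Chen}.}

\begin{lemma}\label{energy}
Every trial function $\psi$ satisfies
\begin{equation*}
0\le S_\alpha[\psi]-S_\alpha[\vphi]\le\iint_X(\kappa-1)^2e^\psi\,d^2z.
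\end{equation*}
\end{lemma}

\begin{proof}
If $\psi$ and $\psi+u$ are trial functions, then
\begin{equation}\label{green}
S_\alpha[\psi+u]-S_\alpha[\psi]
=\iint_X\bigl(|u_z|^2+e^\psi(e^u-1-\kappa u)\bigr)\,d^2z.
\end{equation}
To see this, apply Green's formula on $X^\eps$ to the cross term
$\frac12\nabla\psi\cdot\nabla u$ of $|\psi_z+u_z|^2$. The interior term is
$-2u\psi_{z\bar z}=-\kappa ue^\psi$. Since $u$ is bounded, Lemma \ref{grad}
shows that the circle $|\zeta_k|=\eps$ contributes
$\frac12\oint u\,\del_\nu\psi\,ds=2\pi a_kM_k^\eps(u)+o(1)$, where $\nu$ is
the outer normal of $X^\eps$. This cancels against the mean values in
\eqref{action}.

For the lower bound, use \eqref{green} with base point $\vphi$ and the
inequality $e^u-1-u\ge0$. For the upper bound, use it with $u=\vphi-\psi$ and
\begin{equation*}
e^u-1-\kappa u\ge\kappa-1-\kappa\log\kappa\ge-(\kappa-1)^2.
\end{equation*}
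Here we minimized over $u$ and then used $\log\kappa\le\kappa-1$.
\end{proof}

\begin{theorem}
Let $\alpha_k<1$ for all $k$ and $\sum_{k=1}^n\alpha_k>2$. Then $S_\alpha$ is
differentiable on $\mathcal{Z}_n$, and\,\footnote{The minus sign is missing
from the statement of Theorem 1 in the arXiv version of \cite{TZ}. It is
present in formula (I) and in the proof given there.}
\begin{equation*}
c_i=-\frac1{2\pi}\frac{\del S_\alpha}{\del z_i},\qquad i=1,\dots,n-3.
\end{equation*}
\end{theorem}

\begin{proof}
Lemma \ref{energy} on $X_t$, together with \eqref{kappa}, gives
\begin{equation*}
S_\alpha[\vphi^t]=S_\alpha[\psi^t]+O(|t|^2).
\end{equation*}
In $S_\alpha[\psi^t]$ change variables by the map $f_t$, whose Jacobian is
$J=|1+V_z|^2-|V_{\bar z}|^2$. The mean values in \eqref{action}, and the
integrand outside $K$, become those of $\vphi$. Therefore
\begin{align}
S_\alpha[\psi^t]-S_\alpha[\vphi]
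&=\iint_K\left(\frac{|(1+V_z)\vphi_{\bar z}-V_{\bar z}\vphi_z|^2}{J}
-|\vphi_z|^2+(J-1)e^\vphi\right)d^2z\label{change}\\
&=2\Ree\iint_K\bigl(V_ze^\vphi-V_{\bar z}\vphi_z^2\bigr)\,d^2z+O(|t|^2).
\nonumber
\end{align}
Both $V_z$ and $V_{\bar z}$ have compact support in $X$, so \eqref{Leq} and
two integrations by parts give
\begin{equation*}
\iint_XV_ze^\vphi\,d^2z=-2\iint_XV_{z\bar z}\,\vphi_z\,d^2z
=2\iint_XV_{\bar z}\,\vphi_{zz}\,d^2z.
\end{equation*}
Hence, by \eqref{res},
\begin{align*}
S_\alpha[\vphi^t]-S_\alpha[\vphi]
&=4\Ree\iint_XV_{\bar z}\,T_\vphi\,d^2z+O(|t|^2)\\
&=-2\pi\sum_{i=1}^{n-3}(c_it_i+\bar c_i\bar t_i)+O(|t|^2).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The accessory parameter enters only as a residue, through an integral over
$K$. For this reason zero and negative integer orders, where the Fuchsian
equation is resonant, need no separate attention.
\end{remark}

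\section{Variation of accessory parameters and K\"ahler metrics}
From now on $0<\alpha_k<1$ for all $k$. The function $\rho=\sum_j|Q_j|$ is
positive on $X$. It is comparable to $|z-z_k|^{-1}$ near $z_k$ for $k<n$, and
to $|z|^{-3}$ near $\infty$. By \eqref{as}, $\rho^2e^{-\vphi}$ is integrable,
so the product
\begin{equation*}
(A,B)=\iint_XA\,\overline B\,e^{-\vphi}\,d^2z
\end{equation*}
is defined for $A,B=O(\rho)$. The $Q_i$ are linearly independent, so their
Gram matrix is positive definite. The Hermitian metric of \cite{TZ} on
$\mathcal{Z}_n$ is dual to $(dz_i,dz_j)_\alpha=(Q_i,Q_j)$; that is,
\begin{equation}\label{metric}
\sum_{i=1}^{n-3}\left\langle\frac{\del}{\del z_i},\frac{\del}{\del z_k}
\right\rangle_\alpha(Q_i,Q_j)=\delta_{jk}.
\end{equation}

The role of Lemma \ref{energy} is now played by the following
statement.\footnote{Part (i) is a form of the Schwarz lemma of Ahlfors
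\cite{Ahl}. The identity behind part (ii) is a finite-difference version of
$\delta T_\vphi=e^\vphi(e^{-\vphi}\delta\vphi_z)_z$, on which the proof of (II)
in \cite{TZ} is based.}

\begin{lemma}\label{ortho}
Let $\psi$ be a trial function, $u=\vphi-\psi$ and $m=\frac12(\vphi+\psi)$.
Then
\begin{itemize}
\item[(i)] $\sup|u|\le\sup|\log\kappa|$;
\item[(ii)] $\displaystyle\lim_{\eps\to0}\iint_{X^\eps}(T_\vphi-T_\psi)\,
\overline Q_j\,e^{-m}\,d^2z=0$ for $j=1,\dots,n-3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $b=\sup|\log\kappa|$. Since $2u_{z\bar z}=e^\psi(e^u-\kappa)$, the
function $|u|$ is strictly subharmonic where $|u|>b$. So $\max(|u|,b)$ is a
bounded subharmonic function on a sphere with finitely many punctures, and is
therefore constant. By strictness the constant is $b$.

(ii) We have $T_\vphi-T_\psi=u_{zz}-m_zu_z$, so the integrand is
$(e^{-m}u_z\overline Q_j)_z$. We apply Stokes' formula and use Lemma
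\ref{grad} with $\beta=\alpha_k$. For $k<n$, the three factors
$e^{-m},u_z,\overline Q_j$ on the circle $|\zeta_k|=\eps$ and the length of
this circle are at most constant multiples of
$\eps^{2\alpha_k},\eps^{-\alpha_k},\eps^{-1},\eps$. For $k=n$ the bounds are
$\eps^{2\alpha_n-4},\eps^{2-\alpha_n},\eps^3,\eps^{-1}$. Thus every boundary
integral is $O(\eps^{\alpha_k})$.
\end{proof}

\begin{theorem}
Let $0<\alpha_k<1$ for all $k$ and $\sum_{k=1}^n\alpha_k>2$. Then the
accessory parameters are differentiable on $\mathcal{Z}_n$, and
\begin{equation*}
\frac{\del c_i}{\del\bar z_k}=\frac1{2\pi}\left\langle\frac{\del}{\del z_i},
\frac{\del}{\del z_k}\right\rangle_\alpha,\qquad i,k=1,\dots,n-3.
\end{equation*}
\end{theorem}

\begin{proof}
Write $c_i(t)$ and $Q_i^t$ for the quantities $c_i$ and $Q_i$ on $X_t$. We
read Lemma \ref{ortho}(ii) for $\psi^t$ as a linear system for the $c_i(t)$.
Let $P^t$ be the right side of \eqref{ap} with each $z_i$, $i\le n-3$,
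replaced by $z_i+t_i$ and the coefficients $c_i$ left unchanged. It is
holomorphic in $t$, and by Lemma \ref{rational}
\begin{equation}\label{split}
T_{\vphi^t}-T_{\psi^t}=R^t-\pi\sum_i(c_i(t)-c_i)\,Q_i^t,\qquad
R^t=P^t-T_{\psi^t}.
\end{equation}

The functions $Q_j^t\circ f_t$ and $R^t\circ f_t$ do not involve $\vphi^t$.
They are smooth in $(t,z)$ for $z\in X$, and $R^0=0$. Near any singular point
$z_k$ we have $R^t\circ f_t=P^t\circ f_t-P^0$, where the leading terms cancel.
So both functions, multiplied by $z-z_k$ (by $z^3$ if $k=n$), are holomorphic
in $(t,\zeta_k)$ near $(0,0)$. Taylor's formula in $t$ now gives, uniformly
on $X$,
\begin{equation*}
Q_j^t\circ f_t=Q_j+O(|t|\rho),\qquad
R^t\circ f_t=\sum_{k=1}^{n-3}(t_kA_k+\bar t_kB_k)+O(|t|^2\rho),
\end{equation*}
with $A_k,B_k=O(\rho)$.

Insert \eqref{split} into Lemma \ref{ortho}(ii) and change variables by $f_t$.
Lemma \ref{ortho}(i) and \eqref{kappa} give $m=\psi^t+O(|t|)$ uniformly, so
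the measure $e^{-m}d^2z$ becomes $(1+O(|t|))\,e^{-\vphi}d^2z$. We obtain
\begin{multline}\label{system}
\pi\sum_i(c_i(t)-c_i)\bigl((Q_i,Q_j)+O(|t|)\bigr)\\
=\sum_k\bigl(t_k(A_k,Q_j)+\bar t_k(B_k,Q_j)\bigr)+O(|t|^2).
\end{multline}
The Gram matrix is invertible, so the $c_i(t)$ are differentiable at $t=0$.

It remains to compute $(B_k,Q_j)$. As $R^0=0$ and $P^t$ is holomorphic in $t$,
we have $B_k=-\del T_{\psi^t}/\del\bar t_k$ at $t=0$. From
$\psi^t\circ f_t=\vphi$ we get $\del\psi^t/\del\bar t_k=-\eta$ at $t=0$, where
$\eta=\chi_k\vphi_{\bar z}$. Hence
\begin{equation*}
B_k=\eta_{zz}-\vphi_z\eta_z=\tfrac12\,e^\vphi g_z,\qquad
g=2e^{-\vphi}\eta_z.
\end{equation*}
By \eqref{Leq}, $g=\chi_k$ outside $K$. So \eqref{res}, applied to $\bar g$
and $Q_j$, yields $(B_k,Q_j)=\frac12\delta_{jk}$. The coefficient of
$\bar t_k$ in \eqref{system} now reads
\begin{equation*}
2\pi\sum_i\frac{\del c_i}{\del\bar z_k}\,(Q_i,Q_j)=\delta_{jk},
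\end{equation*}
and comparison with \eqref{metric} finishes the proof.
\end{proof}

The two theorems show that $-S_\alpha$ is a potential for the metric. In
\cite{TZ} this potential is also stated to be real-analytic, the analytic
dependence of $\vphi$ on the singular points being taken there from the
literature. We have not needed that fact. To recover the corollary in full, we
add a proof by the implicit function argument of Schumacher and Trapani
\cite{ST}; see \cite{Men2} for another approach.

\begin{corollary}
Under the assumptions of Theorem 2,
\begin{equation*}
\left\langle\frac{\del}{\del z_i},\frac{\del}{\del z_k}\right\rangle_\alpha
=-\frac{\del^2S_\alpha}{\del z_i\,\del\bar z_k},\qquad i,k=1,\dots,n-3.
\end{equation*}
Moreover, $S_\alpha$ is real-analytic, so
$\langle\,\cdot\,,\cdot\,\rangle_\alpha$ is a real-analytic K\"ahler metric.
\end{corollary}

\begin{proof}
Only analyticity is left to prove. Put
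$L_tv=2(v\circ f_t^{-1})_{z\bar z}\circ f_t$. The coefficients of $L_t-L_0$
are supported in $K$ and are polynomials in $t,\bar t$ divided by powers of
$J$. The Liouville equation for $(\vphi+v)\circ f_t^{-1}$ is
\begin{equation*}
\Phi(t,v):=(1+|z|^2)^2\bigl(L_tv+(L_t-L_0)\vphi-e^\vphi(e^v-1)\bigr)=0.
\end{equation*}
Take $1<p<1/\max\alpha_k$ and use spaces of real functions on the round
sphere. Then $(1+|z|^2)^2e^\vphi\in L^p$, and $W^{2,p}$ embeds compactly in
$C^0\cap W^{1,2}$. So $\Phi$ is a real-analytic map to $L^p$ from a
neighborhood of the origin in $\CC^{n-3}\times W^{2,p}$.

Its $v$-derivative at the origin is $(1+|z|^2)^2(L_0-e^\vphi)$. This is a
compact perturbation of a multiple of the spherical Laplacian, and so has
index zero. It is injective, because
$\iint(2|v_z|^2+e^\vphi v^2)\,d^2z=0$ on its kernel. The analytic implicit
function theorem gives a solution $v^t\in W^{2,p}$ that is real-analytic in
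$t$. It is bounded, and smooth on $X$ by elliptic regularity, so
$\vphi^t\circ f_t=\vphi+v^t$ by uniqueness.

Finally, $S_\alpha[\vphi^t]-S_\alpha[\vphi]$ is the sum of \eqref{change} and
of \eqref{green} with $\psi=\psi^t$ and $u=v^t\circ f_t^{-1}$. The first
integral is real-analytic in $t$. After the change of variables $f_t$, the
second is real-analytic in $t$ and $v^t\in C^0\cap W^{1,2}$.
\end{proof}

\end{document}
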